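# Logarithmic shift of the front in one-dimensional diffusion-annihilation at arbitrary reaction rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study hard-core particles on a line that hop with rates $(1\pm\eta)/2$ and annihilate in neighbouring pairs with rate $\lambda$, starting from a step of arbitrary height. This problem has been solved at the free-fermion point $\lambda=1$. For every $\lambda>0$ we prove that the front lies at $\eta t+\frac{3\sqrt3}{8\pi}(1-1/\lambda)\ln t+\text{const}+o(1)$. We obtain the density profile and the equal-time parity correlations to first order beyond the scaling limit, with controlled errors. We also prove that a transient bump forms for $\lambda>1$, as conjectured by Santos, Schütz and Stinchcombe, and identify a case in which this threshold is sharp. In the related coagulation model the logarithm appears in the mean position of the leftmost particle.

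## 1 Introduction

Diffusing particles that annihilate on contact are a standard example of the failure of rate equations in one dimension. They describe domain walls in the zero-temperature Glauber chain [1] and, through a mapping to coagulation, excitons in TMMC [2]. When the reaction rate is tuned to the hopping rate, the dynamics is that of free fermions and is known in great detail [3,4]. Much less is known exactly without this tuning.

We consider occupation numbers $n_x\in\{0,1\}$, $x\in\mathbb Z$, with the transitions and rates

$$A\emptyset\to\emptyset A:\ p=\tfrac{1+\eta}2,\qquad \emptyset A\to A\emptyset:\ q=\tfrac{1-\eta}2,\qquad AA\to\emptyset\emptyset:\ \lambda, \tag{1}$$

where $|\eta|\le1$ and $\lambda>0$. Initially the sites $x<0$ are empty, and the sites $x\ge0$ are occupied independently with probability $\rho\in(0,1]$.

Santos, Schütz and Stinchcombe [5] treated $\lambda=1$ with $\rho=\frac12$ or $1$. Let $\varphi$ be the standard Gaussian density and $Q(y)=\int_y^\infty\varphi$. They found $\langle n_x(t)\rangle\simeq t^{-1/2}F(y)$, where

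$$F(y)=\frac{1+\operatorname{erf}y}{4\sqrt\pi}+\frac12\varphi(y)Q(y),\qquad y=\frac{x-\eta t}{\sqrt t}. \tag{2}$$

They asked what happens for $\lambda\ne1$, and conjectured a transient bump for $\lambda>1$.

The edge was studied further in [6]. It is now known to be a Pfaffian point process, the same as at the edge of the real Ginibre ensemble [7,8], and sharp tail asymptotics are available [9]. These results concern $\lambda=1$ or instantaneous reactions. For other rates there are renormalization group arguments for universality of the leading order [10], approximate closures [11], and rigorous results on the density or the particle number [12,13]. We know of no result on how the edge depends on $\lambda$.

Here we determine this dependence. Put

$$a=\frac{1-\lambda}{\lambda},\qquad \kappa=\frac{3\sqrt3}{8\pi}.$$

For all $\lambda,\eta,\rho$ as above there is a constant $b=b(\lambda,\eta,\rho)$ such that, for every $\epsilon>0$, the front position defined in (9) satisfies

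$$X(t)=\eta t-\kappa a\ln t+b+O(t^{-1/2+\epsilon}). \tag{3}$$

Uniformly in $x$, the density satisfies

$$\boxed{\langle n_x(t)\rangle=\frac{F(y)}{\sqrt t}+\frac1t\Big[(\kappa a\ln t-b)F'(y)+a\,\Gamma(y)+\frac\eta6(3-y^2)F'(y)\Big]+O(t^{-3/2+\epsilon}).} \tag{4}$$

The bounded function $\Gamma$, given in (28), contains no parameters. Equation (26) is the corresponding expansion for parity correlations of any order.

The leading term of (4) is the one expected from universality. The logarithm and the $\lambda$-dependent correction are the new results. The number $3\sqrt3/8\pi$ also occurs in [6], as a heuristic estimate of a survival exponent for instantaneous reactions. It comes there, as here, from three walkers in a wedge of angle $\pi/3$.

The paper is organized as follows. Section 2 writes the master equation in spin variables and isolates the term that breaks solvability. Section 3 treats the free propagator. Section 4 evaluates the remaining term at large times, without expanding in $\lambda-1$. Section 5 derives (3) and (4) and discusses the bump. Section 6 applies the results to coagulation, and section 7 concludes. Two probabilistic estimates are proved in the appendices.

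## 2 The master equation in spin variables

Introduce the Glauber spins $\sigma_x=\prod_{j\le x}(1-2n_j)$. Each transition reverses exactly one spin, and $\sigma_x$ is reversed at rate $pn_x+qn_{x+1}+(\lambda-1)n_xn_{x+1}$. We have $-2\sigma_xn_x=\sigma_{x-1}-\sigma_x$ and $-2\sigma_xn_{x+1}=\sigma_{x+1}-\sigma_x$. The generator therefore gives

$$L\sigma_x=D\sigma_x-2aJ_x,\qquad J_x=\lambda\,\sigma_{x-1}n_xn_{x+1}, \tag{5}$$

where $Df(x)=pf(x-1)+qf(x+1)-f(x)$. Thus $J_x$ is the annihilation current, signed by the surrounding spins. For $\lambda=1$ the spins form a voter model. A superscript $\mathrm f$ will denote this free case, with the same $\eta$ and $\rho$.

Let $W$ be the region $x_1<\dots<x_k$, with $k\ge2$, and define

$$B(\mathbf x)=\prod_{i<k}\frac{1-\sigma_{x_i}\sigma_{x_{i+1}}}2,\qquad P_k(\mathbf x,t)=\langle B(\mathbf x)\rangle_t.$$

This is the probability that each interval $(x_i,x_{i+1}]$ holds an odd number of particles. In particular, $\langle n_x\rangle=P_2(x-1,x)$. The identity

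$$B(\mathbf x)\,\sigma_{x_k}\sigma_v=B(\mathbf x)-2B(\mathbf x,v),\qquad v\ge x_k, \tag{6}$$

and its mirror image express every even product of spins as a linear combination of $B$'s and a constant.

Using $\sigma^2=1$, write $B$ as a polynomial that is affine in each spin. Let $\partial_iB$ be the coefficient of the $i$th spin. Since $B$ vanishes when two points coincide, we extend functions on $W$ antisymmetrically to $\mathbb Z^k$. Then (5) gives

$$\partial_tP_k=\sum_iD_iP_k-2aS,\qquad S(\mathbf w,t)=\sum_i\langle J_{w_i}\partial_iB(\mathbf w)\rangle_t.$$

Let $\gamma_\tau$ be the displacement distribution of one free particle, and put $G_\tau(\mathbf x,\mathbf w)=\det[\gamma_\tau(x_i-w_j)]$. We obtain the exact formula

$$P_k(\mathbf x,t)=P^{\mathrm f}_k(\mathbf x,t)-2a\int_0^t ds\sum_{\mathbf w\in W}G_{t-s}(\mathbf x,\mathbf w)S(\mathbf w,s). \tag{7}$$

In the occupied region the initial spin averages form a geometric sequence with ratio $\theta=1-2\rho$. We remove such sequences with the filter

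$$\hat f(x)=\frac{(1+\theta^2)f(x)-\theta f(x-1)-\theta f(x+1)}{(1-\theta)^2}. \tag{8}$$

It differs from the identity by a multiple of the second difference. For functions of several positions, a hat means filtering in each of them.

Put $m(x,t)=\langle\sigma_x\rangle_t$ and $j(x,t)=\langle J_x\rangle_t$. The front position is

$$X(t)=\sum_x\big[\hat m(x,t)-\mathbf 1_{x<0}\big]. \tag{9}$$

For $\rho<1$ the hat can be dropped, since the filter has a symmetric, exponentially decaying inverse of unit mass. For $\rho=1$ it removes an oscillation $(-1)^x$. By (5),

$$X(0)=\frac\theta{1-\theta},\qquad \frac{dX}{dt}=\eta-2a\mu(t),\qquad \mu(t)=\sum_x\hat\jmath(x,t). \tag{10}$$

We use the following conventions. All times are at most a large parameter $T$, and $\bar s=1+s$. We write $A\prec A'$, or $A=O_\prec(A')$, if $|A|\le C_\epsilon T^\epsilon A'$ for every $\epsilon>0$. A quantity is *negligible* if it is $O(T^{-N})$ for every $N$. We set $R_s=T^\epsilon\bar s^{1/2}$, with $\epsilon$ arbitrarily small. Constants may depend on $\lambda,\eta,\rho,\epsilon$ and the number of spins, but not on positions or times.

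Two facts about the interacting process are needed.

**(I)** For $w\ne z,z+1$ (Appendix A),

$$\langle n_zn_{z+1}\rangle_s\prec\bar s^{-3/2},\qquad \langle n_zn_{z+1}n_w\rangle_s\prec\bar s^{-2}. \tag{11}$$

In particular, $S\prec\bar s^{-3/2}$.

**(II)** Up to negligible errors (Appendix B),

$$\begin{aligned}&\hat\jmath(x,s)=0,\quad \hat m(x,s)=\mathbf 1_{x<\eta s}&&\text{if }|x-\eta s|>CR_s,\\ &\hat S(\mathbf w,s)=-2^{1-k}\hat\jmath(w_2,s)&&\text{if all gaps of }\mathbf w\text{ exceed }CR_s.\end{aligned} \tag{12}$$

Increasing $T$ at fixed $s$ turns the first line into decay faster than any power of the distance. This justifies the sums in (9) and (10).

## 3 The free propagator and the reduction to the edge

Let $\varphi_\tau$ be the centred Gaussian density of variance $\tau$. Define

$$\mathcal G_\tau(\mathbf z,\mathbf w)=\det[\varphi_\tau(z_i-w_j)],\qquad \tilde{\mathcal G}_\tau=\Big(1-\frac{\eta\tau}6\sum_i\partial_{z_i}^3\Big)\mathcal G_\tau.$$

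When the first argument is omitted, it is $z_i=x_i+\frac12-\eta\tau$. Lattice functions are extended to $\mathbb R^k$ by taking integer parts.

We use the local Edgeworth expansion [14], together with its finite differences. For $\tau\ge1$, the value $\gamma_\tau(d)$ equals the mean of $\varphi_\tau-\frac{\eta\tau}6\varphi_\tau'''$ over the unit interval centred at $d-\eta\tau$, up to a remainder whose $l$th difference has $\ell^1$ norm $O(\tau^{-1-l/2})$. This follows by Fourier inversion of $\exp[\tau(\cos\xi-1+i\eta\sin\xi)]$.

In a determinant we may subtract adjacent rows. Each bound therefore gains the factor

$$\omega_\tau=\min\big(1,\ \tau^{-1/2}\min_i(x_{i+1}-x_i)\big).$$

For $\tau\ge1$ and antisymmetric $f$ with $|f|\le M$, we get

$$\sum_WG_\tau f=\int_W\tilde{\mathcal G}_\tau f+O(\omega_\tau M/\tau)=\int_W\tilde{\mathcal G}_\tau\hat f+O(\omega_\tau M/\tau), \tag{13}$$

$$\|\partial^l\mathcal G_\tau\|_1\le C\omega_\tau\tau^{-l/2},\qquad \|\partial^l(\tilde{\mathcal G}_\tau-\mathcal G_\tau)\|_1\le C\omega_\tau\tau^{-(l+1)/2}. \tag{14}$$

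If $\mathbf x$ contains three consecutive sites, we may take first and second differences of rows. Then $\omega_\tau$ can be replaced by $\tau^{-3/2}$, here and in (17).

The form (12) suggests a definition. We say that $f$ is *of edge type*, with size $M$, width $R$ and profile $c$, if:

- $|f|\le M$ and $|c|\le M$;
- $c$ vanishes outside an interval $[v-R,v+R]$;
- $f(\mathbf w)=c(w_2)$ whenever all gaps exceed $R$.

For such $f$, and any smooth antisymmetric kernel $\mathcal K$ with integrable derivatives,

$$\int_W\mathcal Kf=H(v)\int c+O\big(MR^2\|\partial^2\mathcal K\|_1\big),\qquad H(v)=\int_{W\cap\{w_2=v\}}\mathcal K. \tag{15}$$

To prove this, note that the integral of $|g|$ over a hyperplane is at most $C\|\partial g\|_1$. Since $\mathcal K$ vanishes on $\partial W$, it follows that $|H|\le C\|\partial\mathcal K\|_1$ and $|H'|\le C\|\partial^2\mathcal K\|_1$. It also follows that the integral of $|\mathcal K|$ over the set where some gap is at most $R$ is $O(R^2\|\partial^2\mathcal K\|_1)$. The last bound lets us replace $f$ by $c(w_2)$, and the bound on $H'$ then gives (15). Negligible deviations from edge type add only negligible errors.

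Now put $y_i=(x_i+\frac12-\eta t)/\sqrt t$ and $\omega=\omega_t$. Define

$$\mathcal P_k(\mathbf y)=2^{1-k}\!\!\int_{W\cap\{w_2>0\}}\!\!\mathcal G_1(\mathbf y,\mathbf w)\,d\mathbf w,\qquad \mathcal P_k'=\sum_i\partial_{y_i}\mathcal P_k,\qquad \Lambda_k=-\frac16\sum_i\partial_{y_i}^3\mathcal P_k.$$

Translating $\mathbf y$ moves the boundary $w_2=0$. Hence, for $\mathcal K=\mathcal G_{t-s}$ with $s\le t/2$, (14) and the heat equation give

$$H(\eta s)=2^{k-1}t^{-1/2}\mathcal P_k'(\mathbf y)+O(\omega s\,t^{-3/2}). \tag{16}$$

At time zero, $\hat P_k-2^{1-k}\mathbf 1_{w_2\ge0}$ is of edge type with bounded width (Appendix B). Its profile is $-2^{1-k}[\hat m(w_2,0)-\mathbf 1_{w_2<0}]$. Equations (13)–(16) yield the free solution

$$P_k^{\mathrm f}(\mathbf x,t)=\mathcal P_k(\mathbf y)+t^{-1/2}\big[-X(0)\mathcal P_k'(\mathbf y)+\eta\Lambda_k(\mathbf y)\big]+O(\omega/t). \tag{17}$$

They also give a first bound for general $\lambda$. For $s\le t/2$, facts (I) and (II) with (13) and (15) show that the sum in (7) is

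$$\prec\bar s^{-3/2}\big(R_st^{-1/2}+R_s^2t^{-1}\big)\prec\bar s^{-1}t^{-1/2}.$$

For $s>t/2$ it is $\prec t^{-3/2}$. Integrating over $s$,

$$P_k(\mathbf x,t)-P_k^{\mathrm f}(\mathbf x,t)\prec t^{-1/2}. \tag{18}$$

By (6), the same bound holds for any even function of a bounded number of spins.

## 4 The annihilation current at large times

We now show that the current $J$, including its correlations with other spins, is asymptotically independent of $\lambda$. Tracing a colliding pair backwards in time is an idea used in higher dimensions in [15]. The resummation below is the lattice form of the usual ladder sum [10].

Let $\sigma^u$ be the configuration with spin $u$ reversed. For an even number of sites $v_l$, set

$$f_{u,\mathbf v}=n_un_{u+1}\prod_l\sigma^u_{v_l}.$$

We shall prove that, uniformly in the positions and for $s\ge1$,

$$\lambda\langle f_{u,\mathbf v}\rangle_s=\langle f_{u,\mathbf v}\rangle^{\mathrm f}_s+O_\prec(s^{-2}). \tag{19}$$

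**Two preliminary observations.** First, moving some $v_l$ by a distance $\ell$ changes $f_{u,\mathbf v}$ only if a third particle lies in between. By (11), the average changes by $O_\prec(\ell s^{-2})$.

Second, $n_un_{u+1}=B(u-1,u,u+1)$, and any $v_l=u$ may be replaced by $u-1$. Applying (6) outwards from this triple writes $f_{u,\mathbf v}$ as a linear combination of functions $B(\mathbf x)$ whose arguments contain the triple. The coefficients depend only on the order of the points.

By (17) with $\omega=s^{-3/2}$, the free average equals the same combination of the functions $\mathcal P$, up to $O(s^{-2})$. By (14), this combination has space derivatives $O(s^{-2})$, and time derivative $O(s^{-5/2})$ in the moving frame. Thus, for $\tau\le s/4$ and $|d-\eta\tau|\le R_\tau$,

$$\langle f_{u-d,\mathbf v-d}\rangle^{\mathrm f}_{s-\tau}=\langle f_{u,\mathbf v}\rangle_s^{\mathrm f}+O_\prec(s^{-2}\bar\tau^{1/2}). \tag{20}$$

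**An integral equation.** For $s/2\le r\le s$, let

$$\mathbf v(r)=\mathbf v+\lfloor\eta(r-s)\rfloor,\qquad f=f_{u,\mathbf v(r)},\qquad Z(u,r)=\langle f\rangle_r.$$

Let $U_\tau$ be the free semigroup. The two generators differ only in the annihilation rate, so Duhamel's formula gives

$$Z(u,r)=Z_0(u,r)+(1-\lambda)\int_0^{r-s/2}\!\!d\tau\sum_z\big\langle n_zn_{z+1}[U_\tau f(\sigma)-U_\tau f(\sigma^z)]\big\rangle_{r-\tau}, \tag{21}$$

where $Z_0(u,r)=\langle U_{r-s/2}f\rangle_{s/2}$.

By voter duality, $U_\tau f$ is the mean of $B(w_1,w_2,w_3)\prod_l\sigma_{v_l'}$. Here the $w_i$ and $v_l'$ are coalescing walks with generator $D$, started at $u-1,u,u+1$ and at the $v_l(r)\ne u$.

Only the event $E_\tau$ that the three $w_i$ have not met contributes. By the Karlin–McGregor formula [16] and section 3, it has probability $O(\bar\tau^{-3/2})$. On $E_\tau$, no $v_l'$ equals $w_2$. Outside a negligible event, each walk lies within $R_\tau$ of its mean.

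Fix the walks. Only sites $z$ occupied by a walk contribute to (21), and there are two cases.

- If $z=w_2$, the term equals $f_{z,\mathbf v'}$ unless a third particle lies in $(w_1,w_3]$.
- If $z\ne w_2$, a nonzero term requires a third particle. It lies in $(w_2,w_3]$ when $z<w_2$, and in $(w_1,w_2]$ when $z>w_2$.

By (11), these third particles contribute $O_\prec(\bar\tau^{1/2}s^{-2})$. Replacing $\mathbf v'$ by $\mathbf v(r-\tau)$ costs the same amount. The total error is therefore

$$e\prec s^{-2}\int_0^s\bar\tau^{-3/2}\bar\tau^{1/2}\,d\tau\prec s^{-2}.$$

Let $g_\tau(d)$ be the probability that two isolated particles started at $(0,1)$ are at $(d,d+1)$ at time $\tau$. Duality applied to a two-particle configuration gives $\Pr(E_\tau,\,w_2=z)=g^{\mathrm f}_\tau(u-z)$. Hence (21) becomes

$$Z=Z_0+e+(1-\lambda)\,g^{\mathrm f}*Z. \tag{22}$$

The convolution is in space and time, and $Z,Z_0,e$ are set to zero before time $s/2$.

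**Solution of the integral equation.** For two isolated particles, (21) gives exactly $g=g^{\mathrm f}+(1-\lambda)g^{\mathrm f}*g$. Consequently, for every $\lambda>0$,

$$Z=(Z_0+e)+(1-\lambda)\,g*(Z_0+e). \tag{23}$$

The pair annihilates eventually, and does so at rate $\lambda$ while adjacent. Thus $g$ has total mass $1/\lambda$. By Appendix A, its mass after time $\tau$ is $\prec\bar\tau^{-1/2}$, and its mass at $|d-\eta\tau|>R_\tau$ is negligible. Integration by parts gives $\int_0^s\sum_dg_\tau(d)\bar\tau^{1/2}d\tau\prec1$.

Evaluate (23) at $r=s$. By (11) and (22), $Z_0\prec s^{-3/2}$. The part $\tau>s/4$ of the convolution is therefore $\prec s^{-2}$.

For $r\ge3s/4$, the dual representation and (18) give

$$Z_0-Z^{\mathrm f}\prec\Pr(E_{r-s/2})\,s^{-1/2}\prec s^{-2}.$$

By (20) and the first observation, we may then replace $Z^{\mathrm f}(u-d,s-\tau)$ by $Z^{\mathrm f}(u,s)$ in the convolution. The total error is again $O_\prec(s^{-2})$. We obtain

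$$Z=\Big(1+\frac{1-\lambda}\lambda\Big)Z^{\mathrm f}+O_\prec(s^{-2}),$$

which proves (19).

**The scaling form of the source.** Each $J_{w_i}\partial_iB$ is a linear combination of functions $\lambda f_{w_i,\mathbf v}$. Hence $S=S^{\mathrm f}+O_\prec(s^{-2})$.

By the second observation, $S^{\mathrm f}$ is, up to $O(s^{-2})$, a fixed combination of functions $\mathcal P$, each containing a triple of spacing $s^{-1/2}$. These functions are antisymmetric and have bounded derivatives of all orders. Taylor expansion gives, for $s\ge1$ and lattice points $\mathbf w\in W$,

$$S(\mathbf w,s)=s^{-3/2}\mathcal S_k\Big(\frac{\mathbf w-\eta s}{\sqrt s}\Big)+O_\prec(s^{-2}),\qquad j(u,s)=s^{-3/2}\mathcal J\Big(\frac{u-\eta s}{\sqrt s}\Big)+O_\prec(s^{-2}). \tag{24}$$

The second formula follows from $j(u,s)=\lim_{v\to-\infty}\langle J_u\sigma_v\rangle_s$. The functions $\mathcal S_k$ and $\mathcal J$ are combinations of third derivatives of the $\mathcal P$'s. They are bounded, Lipschitz, and independent of $\lambda,\eta,\rho$.

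They also inherit (12). Suppose all gaps of $\mathbf w$ exceed a large number $\ell$. Apply (12) and (24), with $\lambda=1$, at a time $s$ for which $CR_s/\sqrt s=\ell$ and $T=s+2$. This gives $\mathcal S_k(\mathbf w)+2^{1-k}\mathcal J(w_2)=O(s^{-1/2})$. Since $\epsilon$ is arbitrary, the left side is $O(\ell^{-N})$ for every $N$. Likewise, $\mathcal J$ decays faster than any power.

## 5 The front position and the local average density

### The front

For $\lambda=1$, the mirror image of (6) gives

$$J_u=B(u-1,u,u+1)-2B(-\infty,u-1,u,u+1).$$

Let $\Delta(\mathbf w)=\prod_{i<l}(w_l-w_i)$. As $\delta\to0$, the kernel $\mathcal G_1$ at $(u-\delta,u,u+\delta)$ is asymptotic to $\delta^3\Delta(\mathbf w)\prod_i\varphi(w_i-u)$. Therefore

$$\mathcal J(u)=\frac14\int_{w_1<0<w_2<w_3}\Delta(\mathbf w)\prod_i\varphi(w_i-u)\,d\mathbf w,$$

and

$$\int\mathcal J=\frac14\int_W(w_2-w_1)\Delta(\mathbf w)\prod_i\varphi(w_i)\,d\mathbf w.$$

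Use polar coordinates in the plane orthogonal to $(1,1,1)$. Then $w_2-w_1=\sqrt2\,r\sin\alpha$ and $\Delta=r^3\sin3\alpha/\sqrt2$, with $0<\alpha<\pi/3$. Hence

$$\int\mathcal J=\frac1{8\pi}\int_0^\infty r^5e^{-r^2/2}dr\int_0^{\pi/3}\sin\alpha\,\sin3\alpha\,d\alpha=\frac1{8\pi}\cdot8\cdot\frac{3\sqrt3}{16}=\frac\kappa2.$$

By (12), only $O(R_s)$ sites contribute to $\mu(s)$. Taking $T=s+2$ in (24), we find

$$\mu(s)=\frac\kappa{2s}+O(s^{-3/2+\epsilon}). \tag{25}$$

Integrating (10) proves (3), with

$$b=\frac\theta{1-\theta}-2a\Big[\int_0^1\mu\,ds+\int_1^\infty\Big(\mu-\frac\kappa{2s}\Big)ds\Big].$$

### Parity correlations

For $0<r<1$, define

$$\Psi(\mathbf y,r)=r^{-3/2}\int_W\mathcal G_{1-r}(\mathbf y,\mathbf w)\,\mathcal S_k(\mathbf w/\sqrt r)\,d\mathbf w.$$

Apply (15) with width $r^{1/2-\epsilon}$, using the rapid decay established after (24). For $r\le\frac12$ this gives

$$\Psi=-\frac\kappa{2r}\mathcal P_k'+O(\omega r^{-1/2-2\epsilon}).$$

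Therefore the following integral converges absolutely:

$$\Gamma_k(\mathbf y)=-\int_0^1\Big[2\Psi(\mathbf y,r)+\frac\kappa r\mathcal P_k'(\mathbf y)\Big]dr.$$

We evaluate the sum in (7), denoted $I(s)$, with $T=t$. Write $S^c$ for the leading term of $S$ in (24). By scaling, $\int_W\mathcal G_{t-s}S^c=t^{-3/2}\Psi(\mathbf y,s/t)$.

*The range $s\le1$.* Equations (12)–(16) give

$$I(s)=-t^{-1/2}\mathcal P_k'\,\mu(s)+O_\prec(\omega/t).$$

*The range $1\le s\le t/2$.* By (13), and by (15) applied to $\tilde{\mathcal G}-\mathcal G$,

$$I(s)=\int_W\mathcal G_{t-s}\hat S+O_\prec\Big(\frac\omega{ts}\Big).$$

Split $\hat S-S^c$ into two parts. The part where some gap is at most $3$ has size $\prec s^{-3/2}$. By (15), it contributes $O_\prec(\omega s^{-3/2}/t)$.

The remaining part is of edge type, with size $\prec s^{-2}$ and width $CR_s$. Its profile has integral $-2^{1-k}[\mu(s)-\kappa/2s]$, up to a negligible error. Equations (15) and (16) give

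$$I(s)=t^{-3/2}\Psi(\mathbf y,s/t)-t^{-1/2}\mathcal P_k'\Big[\mu(s)-\frac\kappa{2s}\Big]+O_\prec\Big(\frac\omega{ts}\Big).$$

*The range $t/2\le s\le t$.* Put $\tau=t-s$. For $\tau\ge1$, equations (13), (14) and (24) give

$$I(s)-t^{-3/2}\Psi(\mathbf y,s/t)\prec\omega_\tau\big(t^{-2}+t^{-3/2}\tau^{-1/2}\big).$$

Cells meeting a diagonal, where (24) does not apply, are covered by (15) and obey this bound too. Since $\omega_\tau\le\omega\sqrt{t/\tau}$, the error integrates to $O_\prec(\omega/t)$.

For $\tau\le1$, both terms are $\prec t^{-3/2}\le\omega/t$. By (25), the integral of $t^{-1/2}\mathcal P_k'[\mu-\kappa/2s]$ over this whole range is also $O_\prec(\omega/t)$.

Adding the three ranges, we obtain

$$\int_0^tI(s)\,ds=-\frac{\Gamma_k}{2\sqrt t}-\frac{\mathcal P_k'}{\sqrt t}\int_0^t\mu\,ds+O_\prec(\omega/t).$$

Insert this and (17) into (7). By (10), the coefficient of $t^{-1/2}\mathcal P_k'$ is $-[X(t)-\eta t]$. Using (3), we conclude that for every $k\ge2$, uniformly in $\mathbf x$,

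$$P_k(\mathbf x,t)=\mathcal P_k(\mathbf y)+\frac{(\kappa a\ln t-b)\mathcal P_k'(\mathbf y)+a\Gamma_k(\mathbf y)+\eta\Lambda_k(\mathbf y)}{\sqrt t}+O(\omega t^{-1+\epsilon}). \tag{26}$$

The term containing $\mathcal P_k'$ is the first-order effect of translating the whole pattern from $\eta t$ to $X(t)$. The same shift occurs for every $k$.

### The density

Take $k=2$ and $\mathbf x=(x-1,x)$. Then $\omega=\delta=t^{-1/2}$ and $\mathbf y=(y-\delta/2,\,y+\delta/2)$. We have

$$\mathcal G_\tau(\mathbf y;u,v)=\delta\,\frac{v-u}\tau\,\varphi_\tau(y-u)\varphi_\tau(y-v)+\text{remainder}.$$

The remainder has $L^1$ norm $O(\delta\tau^{-1/2}\min(1,\delta^2/\tau))$. For $\tau\ge\frac12$, its derivatives have $L^1$ norm $O(\delta^3)$. It follows that

$$\mathcal P_2=\delta F+O(\delta^3),\qquad \mathcal P_2'=\delta F'+O(\delta^3),\qquad F'=\tfrac12\varphi\,(\varphi-yQ)>0,$$

and that $\Gamma_2=\delta\Gamma+O(\delta^2)$, with $\Gamma$ bounded.

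To find $\Lambda_2$, replace $\varphi$ by $\tilde\varphi=\varphi-\frac{\eta\delta}6\varphi'''$ in the determinant. The derivative of the profile becomes $\frac12(\tilde\varphi^2+\tilde\varphi'\int_y^\infty\tilde\varphi)$. Its first-order part is the derivative of $\frac{\eta\delta}6(3-y^2)F'$. Thus $\Lambda_2=\frac\delta6(3-y^2)F'+O(\delta^3)$, and (26) proves (4).

It remains to write out $\Gamma$. The limiting spin correlation is the symmetric function given for $u\le v$ by

$$K(u,v)=1-2\mathcal P_2(u,v)=1-\int_0^\infty\big[Q(u-z)\varphi(v-z)-Q(v-z)\varphi(u-z)\big]dz.$$

For $\lambda=1$ and independent initial occupations, four-spin correlations are Pfaffians of pair correlations [5,8]. Apply this to $4J_u=\sigma_{u-1}-\sigma_u+\sigma_{u+1}-\sigma_{u-1}\sigma_u\sigma_{u+1}$. With $k_w=\langle\sigma_w\sigma_v\rangle^{\mathrm f}$ and $v\ne u$, we get

$$\langle J_u\sigma_v\rangle^{\mathrm f}=\tfrac12\langle n_{u+1}\rangle^{\mathrm f}(k_{u-1}-k_u)+\tfrac12\langle n_u\rangle^{\mathrm f}(k_{u+1}-k_u)+\langle n_un_{u+1}\rangle^{\mathrm f}k_u.$$

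The heat equation for $\mathcal P_2$ gives the scaling function $\frac14(F''+uF'+F)$ for the pair density. Hence $s^{3/2}\langle J_u\sigma_v\rangle$ has the scaling function

$$\mathcal J(u,v)=\tfrac12F(u)\,\partial_u^2K-\tfrac12F'(u)\,\partial_uK+\tfrac14\big[F''(u)+uF'(u)+F(u)\big]K. \tag{27}$$

Since $\mathcal S_2(u,v)=-\frac12[\mathcal J(u,v)+\mathcal J(v,u)]$, we arrive at

$$\Gamma(y)=\int_0^1dr\left[\iint_{\mathbb R^2}\frac{|u-v|\,\varphi_{1-r}(y-u)\varphi_{1-r}(y-v)}{r^{3/2}(1-r)}\,\mathcal J\Big(\frac u{\sqrt r},\frac v{\sqrt r}\Big)du\,dv-\frac\kappa rF'(y)\right]. \tag{28}$$

### The bump

We say that the profile has a bump if it exceeds the bulk density $n_\infty(t)=\lim_{x\to\infty}\langle n_x(t)\rangle$ at some site. The master equation gives

$$\frac d{dt}\langle n_x\rangle=D\langle n_x\rangle-(\lambda+\eta)\langle n_{x-1}n_x\rangle-(\lambda-\eta)\langle n_xn_{x+1}\rangle.$$

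At $t=0$, the derivative of $\langle n_0\rangle-n_\infty$ is therefore $\rho[(\lambda+\eta)\rho-p]$. A bump forms at short times whenever

$$2\rho(\lambda+\eta)>1+\eta. \tag{29}$$

This includes every $\lambda>1$ when $\rho\ge\frac12$, as conjectured in [5]. The bump is transient relative to the bulk. Indeed, $F$ is increasing and the logarithm only shifts its argument, so (4) bounds the height by $O(1/t)$, while $n_\infty$ is of order $t^{-1/2}$.

For the converse, suppose $|\eta|\le\lambda\le1$. The dynamics is then a superposition of instantaneously annihilating jumps, with rates $(\lambda\pm\eta)/2$, and exchanges of neighbouring occupations, with rate $(1-\lambda)/2$. These operations are linear modulo $2$, so cancellative duality applies [17].

Thus $n_x(t)$ has the law of $\sum_{w\in x+V_t}n_w(0)$ modulo $2$. Here $V_t$ is a finite random set, independent of the initial state, whose law does not depend on $x$. It follows that

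$$\langle n_x(t)\rangle=\tfrac12\big(1-\mathbb E\,\theta^{|(x+V_t)\cap[0,\infty)|}\big).$$

For $\rho\le\frac12$ this is nondecreasing in $x$. In particular, for the half-filled step with $\lambda\ge|\eta|$, a bump occurs if and only if $\lambda>1$.

## 6 Application to the coagulation problem

For $\lambda\ge|\eta|$, consider the same hopping rates together with the reactions

$$AA\to\emptyset A:\ \tfrac{\lambda+\eta}2,\qquad AA\to A\emptyset:\ \tfrac{\lambda-\eta}2.$$

Start this process from a step of height $2\rho\le1$. The similarity transformation of [18], used in section 6 of [5], states that

$$\Big\langle\prod_{x\in A}n_x\Big\rangle_{\rm coag}=2^{|A|}\Big\langle\prod_{x\in A}n_x\Big\rangle$$

for every finite set $A$. The coagulation density is therefore twice (4).

The same relation identifies $m(x,t)$ with the probability that no coagulating particle lies at or to the left of $x$. By (9), $X(t)$ is then exactly the mean position of the leftmost particle. Equation (3) becomes

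$$\langle x_{\rm left}(t)\rangle_{\rm coag}=\eta t+\frac{3\sqrt3}{8\pi}\,\frac{\lambda-1}\lambda\,\ln t+b+O(t^{-1/2+\epsilon}). \tag{30}$$

For $\lambda=1$ this particle performs a free random walk. For $\lambda<1$ its neighbours block it more often than they absorb it, and it advances logarithmically into the empty region. In an exciton system prepared with a sharp edge and described by this model, the coefficient in (30) would measure the departure from $\lambda=1$.

## 7 Conclusions

We have obtained the following results for diffusion-annihilation from a step, at every positive reaction rate and every drive.

(i) The front has the logarithmic shift (3). Its coefficient is independent of the drive and of the step height, and vanishes only at $\lambda=1$.

(ii) The density is given by (4) with error $O(t^{-3/2+\epsilon})$. For $\lambda\ne1$, the leading deviation from (2) at fixed $y$ is of order $t^{-1}\ln t$. To the order considered, the step height enters only through $b$. Equation (26) extends this to parity correlations of any order.

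(iii) A transient bump forms under condition (29). For the half-filled step with $\lambda\ge|\eta|$, the threshold is exactly $\lambda=1$.

Some questions remain. We have no closed form for $b$ when $\lambda\ne1$. Our estimates are not uniform as $\lambda\to0$, where a driven system should first behave like the asymmetric exclusion process. It would also be interesting to know whether the half-filled step remains monotone for $\lambda<|\eta|$.

## Appendix A. Bounds on the density of close particles

The estimates below hold uniformly over initial configurations. It suffices to prove them for finite configurations and pass to the limit. We use them only in windows of size polynomial in $T$. By the Poisson tail bound, particles starting outside a larger such window reach these with negligible total probability. Union bounds over particles are therefore harmless.

**Particles follow free walks.** Give each particle an independent walk $Y_i$ with jump rates $p,q$. The particle attempts each jump of $Y_i$, and the jump is suppressed if the target is occupied. Let $N_i$ count the suppressed jumps.

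This count increases at rate at most $1$, and only when the particle has a neighbour. At those times the particle is annihilated at rate at least $\lambda$. Hence $(1+\lambda)^{N_i}\mathbf 1_{\rm alive}$ is a supermartingale.

With $\ell=\lceil T^\epsilon\rceil$, it follows that outside a negligible event each particle stays within $\ell$ of its walk while alive. Use a smaller $\epsilon$ here and apply Chernoff's bound to the walks. Outside a negligible event, all surviving particles then satisfy

$$|x_i(r')-x_i(r)-\eta(r'-r)|\le R_{r'-r},\qquad r\le r'\le T. \tag{A1}$$

**Survival implies non-intersection.** Particles keep their order. Suppose that $k$ of them, labelled from left to right, survive until time $s$ while staying within $\ell$ of their walks. Then the independent walks $Y_i+2\ell i$ do not meet.

By the Karlin–McGregor formula [16], the probability that such walks go from $\mathbf x$ to $\mathbf w$ without meeting is $\det[\gamma_s(w_l-x_i)]$. The $l$th difference of $\gamma_s$ has $\ell^1$ norm $O(s^{-l/2})$ and supremum $O(s^{-(l+1)/2})$.

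Expand the rows about $x_1$ by Taylor's formula. Terms with equal rows vanish, so the total order is at least $k(k-1)/2$. For starting points within distance $d$, we obtain

$$\Pr(\text{no meeting until }s)\le C_k(d/\sqrt s)^{k(k-1)/2}. \tag{A2}$$

For $k=2$, this proves the tail bound on $g$ used in section 4. Subtracting both rows and columns also gives

$$\det[\gamma_s(w_l-x_i)]_{i,l=1}^2\le C(x_2-x_1)(w_2-w_1)s^{-2}. \tag{A3}$$

**The configuration is sparse.** We claim that, for every $\epsilon>0$ and outside a negligible event,

$$\text{a given interval of length }\bar s^{1/2}\text{ contains at most }T^\epsilon\text{ particles at time }s. \tag{A4}$$

It suffices to prove this with $T^{4\epsilon}$. That bound is trivial for $\bar s\le T^{6\epsilon}$.

Otherwise, divide the initial line into blocks of length $d=\bar s^{1/2}T^{-\epsilon}$, which is much larger than $\ell$. By (A2), the probability that a given block has $k$ survivors is at most $C_kT^{k-\epsilon k(k-1)/2}$, plus a negligible term. Taking $k$ large makes this smaller than any prescribed power of $T$. By (A1), only $O(T^{2\epsilon})$ blocks can supply the given interval. This proves (A4).

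**Proof of (11).** We may assume $s\ge2$. Restart the construction at time $s/2$. By (A1) and (A4), there are $O_\prec(1)$ choices for the particles that can reach $z,z+1,w$ at time $s$.

For a fixed choice, the shifted walks of the first two start within $O(R_s)$ of each other. They do not meet, and they end within $O(\ell)$ of $z$. By (A3), this has probability $\prec s^{-3/2}$.

The third walk is independent of them and ends within $\ell$ of $w$, which has probability $\prec s^{-1/2}$. Both bounds in (11) follow.

## Appendix B. Locality and cancellation in the occupied region

Here we construct the process from three Poisson clocks on each bond, with rates $p,q,\lambda$. The estimates (A1) and (A4) concern the law of the process, so they remain valid.

Fix $s\le T$ and a site $x$. Put $R=\lceil R_s\rceil$ and $x^\circ=x-\lfloor\eta s\rfloor$. The *window* of $x$ is $[x^\circ-R,x^\circ+R]$. The *tube* of half-width $\ell$ consists of the points $(w,r)$ with $r\le s$ and $|w-x^\circ-\eta r|\le\ell$.

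**Locality.** Consider two initial configurations that agree in the window and are driven by the same clocks. We show that, outside a negligible event, they agree throughout the tube of half-width $R/2$.

Let $\delta=\epsilon/8$. A disagreement advances by one site only when the clock on the next bond rings. Up to time $r_0=T^{6\delta}$, it therefore advances by at most $T^{7\delta}$, outside a negligible event.

Afterwards, use the times $r_{i+1}=(1+T^{-6\delta})r_i$. At time $r_i$, take an interval of length $\sqrt{r_i}$ at each end of the region of agreement. By (A4), applied with $\delta$, each contains a stretch of length at least $\frac13\sqrt{r_i}\,T^{-\delta}$ that is empty in both processes.

By (A1), also applied with $\delta$, particles move at most $2\sqrt{r_i}\,T^{-2\delta}$ in the moving frame before time $r_{i+1}$. Both stretches therefore retain an empty corridor. The particles between the corridors are isolated and evolve identically in the two processes.

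Each step loses at most $\sqrt{r_i}+1$ sites at either end. The total loss is $O(T^{7\delta}+T^{6\delta}\sqrt s)$, which is less than $R/2$ for large $T$.

**Local form of the observables.** Apply this result to the true initial configuration and its restriction to the window. By (A1), the restricted process stays inside the tube of half-width $3R$. Clocks outside that tube may therefore be switched off.

In the narrower tube, the spins of the two processes flip simultaneously. They differ by the constant sign $\sigma_{x^\circ-R-1}(0)$. Thus, for $O_x=\sigma_x$ or $J_x$, and outside a negligible event,

$$O_x(s)=\sigma_{x^\circ-R-1}(0)\,V_x. \tag{B1}$$

Here $V_x$ is a bounded, translation-covariant function of the initial occupations in the window and the clocks in the wider tube. If $x-\eta s<-10R$, this gives $\sigma_x=1$ and $J_x=0$.

**Cancellation.** Suppose $x-\eta s>10R$. Let $Y$ be a product of a bounded number of factors $\sigma_w$ or $J_w$, all with $|w-x|>10R$. Let $e$ of these factors have $w>x$.

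For $x'=x-1,x,x+1$, insert (B1) for every factor in $\langle O_{x'}Y\rangle_s$. The expectation factorizes into four parts:

- The window and tube of $x'$ contribute the mean of $V_{x'}\prod_{w\in\text{window}}(1-2n_w(0))^e$. This is independent of $x'$.
- Each site between $x^\circ-4R$ and the window contributes the mean of $(1-2n_w(0))^{e+1}$.
- Each site between the window and $x^\circ+4R$ contributes the mean of $(1-2n_w(0))^e$.
- All remaining variables contribute a factor independent of $x'$.

Up to negligible errors, the result is proportional to $\theta^{x'-x+1}$ for even $e$, and to $\theta^{x+1-x'}$ for odd $e$. The filter (8) annihilates both sequences. Taking $Y=1$ proves the first line of (12).

For the second line, suppose all gaps exceed $30R$, and expand $S$ into monomials. Filtering removes every monomial containing a position more than $10R$ to the right of $\eta s$. Spins more than $10R$ to its left equal $1$, and currents there vanish. At most one position $w_i$ lies between these two regions. The result is therefore

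$$\hat\jmath(w_i,s)\,\partial_iB(1,\dots,1,\,\cdot\,,0,\dots,0).$$

The affine polynomial $B$ satisfies

$$B(\sigma,0,\dots,0)=2^{1-k},\qquad B(1,\sigma,0,\dots,0)=2^{1-k}(1-\sigma),\qquad B(1,1,\dots)=0.$$

The coefficient above is thus $-2^{1-k}$ for $i=2$, and zero otherwise. When $w_2$ is not near the front, $\hat\jmath(w_2,s)$ is itself negligible. This proves (12).

At $s=0$ the same factorization is exact, with bounded $R$. Applied to $B$ itself, it gives $\hat P_k(\mathbf w,0)=2^{1-k}[1-\hat m(w_2,0)]$ whenever all gaps exceed a constant, as used in (17).
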